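\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\begin{document}
\title{Diagonalization of the multiplicative Hilbert matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix with entries $(\sqrt{mn}\log(mn))^{-1}$, $m,n\ge2$, is known to have simple, purely absolutely continuous spectrum $[0,\pi]$. It is diagonalized here: its generalized eigenvectors and its Plancherel measure are expressed through convergent series with explicit terms. It is shown that the eigenvalue equation, with no growth condition imposed, has a nontrivial solution exactly when the eigenvalue has positive real part, and that this solution is unique up to a constant factor. The spectrum of the $\ell^p$ version of the matrix is determined for all $1<p<\infty$. Two properties of the classical Hilbert matrix are shown to fail. No nonscalar band matrix commutes with the multiplicative Hilbert matrix, and although its norm is $\pi$, all of its bounded symbols on $\T^\infty$ have norm strictly larger than $\pi$. In particular, the Hardy and Fej\'er--Riesz inequalities for Dirichlet series do not hold with the constant $\pi$.
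\end{abstract}

\maketitle

\section{Introduction}
The spectral theory of the Hilbert matrix
\[A:=\left(\frac1{m+n+1}\right)_{m,n\ge0}\]
is known in full detail. Magnus \cite{Ma} proved that its spectrum is purely continuous and fills $[0,\pi]$. Rosenblum \cite{R2} then constructed a unitary map which turns $A$ into multiplication by $\pi/\cosh\pi k$. Rosenblum \cite{R1} and Hill \cite{Hi} also solved the equation $Aa=\lambda a$ without any growth condition on $a$. Its nontrivial solutions are called latent vectors.

We obtain the corresponding results for the multiplicative Hilbert matrix
\[M:=\left(\frac1{\sqrt{mn}\log(mn)}\right)_{m,n\ge2}\]
on $\ell^2=\ell^2(\{2,3,\dots\})$. This matrix represents the operator
\[\mathbf Hf(s):=\int_{1/2}^\infty f(w)(\zeta(w+s)-1)\,dw\]
on Dirichlet series $f(s)=\sum_{n\ge2}a_nn^{-s}$ with square-summable coefficients. The main theorem of Brevig, Perfekt, Seip, Siskakis, and Vukoti\'c \cite{BPSSV} is the analogue of Magnus's theorem: $M$ is strictly positive, has norm $\pi$, and has purely continuous spectrum $[0,\pi]$. Perfekt and Pushnitski \cite{PP} used scattering theory to show that the spectrum is simple and absolutely continuous, and they posed the problem of diagonalizing $M$ explicitly.

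To describe our diagonalization, we put, for $j\ge1$ and $x\ge0$,
\[S_j(x):=\sum_{n_1,\dots,n_j\ge2}\frac1{n_1\cdots n_j}\cdot
\frac{x}{(x+\log n_1)\log(n_1n_2)\cdots\log(n_{j-1}n_j)\log n_j}.\]
For $\Real\lambda>0$, let
\begin{equation}\label{series}
F_\lambda(x):=1-\sum_{r=0}^\infty\frac1{(\lambda+\pi)^{r+1}}
\sum_{j=0}^r(-1)^j\binom rj\pi^{r-j}S_{j+1}(x),
\qquad u_n(\lambda):=\frac{F_\lambda(\log n)}{\sqrt n}.
\end{equation}
The series in $r$ converges geometrically. A second formula, which exhibits $F_\lambda$ as a limit of averages of Blaschke products, is given in Lemma~\ref{lem:heine}. For real $k$, set $\lambda(k):=\pi/\cosh\pi k$ and
\begin{equation}\label{bdef}
b(k):=\lim_{N\to\infty}\left(\int_0^{\log N}F_{\lambda(k)}(x)x^{-1/2+ik}\,dx
-\sum_{n=2}^N\frac{F_{\lambda(k)}(\log n)}n(\log n)^{-1/2+ik}\right).
\end{equation}
This limit exists, and the error at step $N$ is $O(1/N)$.

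\begin{theorem}\label{thm:main}
The function $b$ is real analytic and has no zeros on $[0,\infty)$. The map
\[\mathcal Ua(k):=\sum_{n\ge2}a_nu_n(\lambda(k)),\]
defined on finitely supported sequences, extends to a unitary operator
\[\mathcal U\colon\ell^2\to L^2\left((0,\infty),\ \frac{\pi\tanh^2\pi k}{2|b(k)|^2}\,dk\right),\]
and $\mathcal UM\mathcal U^{-1}$ is multiplication by $\pi/\cosh\pi k$.
\end{theorem}

Theorem~\ref{thm:main} contains the descriptions of the spectrum of $M$ in \cite{BPSSV,PP}. Its proof takes from these papers only the elementary facts that $0\le M\le\pi$ and that neither $0$ nor $\pi$ is an eigenvalue \cite[Sections 1--2]{BPSSV}.

We can also find all latent vectors, and with them the spectrum of
\[(M_pa)_m:=\sum_{n\ge2}\frac{a_n}{m^{1/p}n^{1/q}\log(mn)},\qquad \frac1p+\frac1q=1,\]
on $\ell^p$. The norm of $M_p$ is $\pi/\sin(\pi/p)$ \cite{Mu,BPSSV}. For the spectrum of $A$ on $\ell^p$, see \cite{Si}.

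\begin{theorem}\label{thm:latent}
\textup{(a)} Let $\lambda\in\C$. There is a nonzero sequence $a$ such that the series $\sum_{n\ge2}a_n/(\sqrt{mn}\log(mn))$ converges to $\lambda a_m$ for every $m\ge2$ if and only if $\Real\lambda>0$. In that case, the solutions are the multiples of $(u_n(\lambda))_{n\ge2}$.

\textup{(b)} Let $1<p<\infty$, $p\ne2$. The spectrum of $M_p$ on $\ell^p$ is the closure of
\[\Omega_p:=\left\{\frac\pi{\sin\pi z}\,:\,\left|\Real z-\frac12\right|<\left|\frac1p-\frac12\right|\right\},\]
and its continuous spectrum is $\partial\Omega_p$. The set $\Omega_p$ is the residual spectrum if $p<2$. It is the point spectrum, with one-dimensional eigenspaces, if $p>2$.
\end{theorem}

Both theorems rest on the following observation. Let
\[\psi(s):=\sum_{n\ge2}\frac{n^{-s}}{\sqrt n\log n}\]
be the analytic symbol of $\mathbf H$. Then $\sum u_n(\lambda)n^{-s}$ is the derivative of $-\lambda(\mathbf H+\lambda)^{-1}\psi$. Thus the generalized eigenvector at a point $\lambda$ of the spectrum can be read off from the resolvent at the \emph{regular} point $-\lambda$.

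The algebra behind this is not new. It is the anticommutation of $\mathbf H$ and differentiation up to a rank one term, which was used in \cite{BPSSV} to exclude eigenvalues. Such Lyapunov equations are the basis of the work of Pushnitski and Treil \cite{PT} and Pushnitski \cite{Pu} on spectral measures and eigenfunctions of general positive Hankel operators. The use of the Mellin transform to compare with the Carleman operator also comes from \cite{BPSSV}. We construct $F_\lambda$ in Section~\ref{sec:F} and find its asymptotics in Section~\ref{sec:mellin}. Theorems~\ref{thm:main} and~\ref{thm:latent} are proved in Sections~\ref{sec:diag} and~\ref{sec:lp}.

Unlike Rosenblum's formulas, ours do not express the eigenvectors through classical special functions. Such functions appear for $A$ because it commutes with a Jacobi matrix \cite{G,KS}. We prove in Section~\ref{sec:band} that this mechanism is absent for $M$.

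The last section concerns the natural strengthening of the identity $\|M\|=\pi$. The matrix $A$ has a bounded symbol of norm $\pi$, and it was asked in \cite{BPSSV} whether $M$ has a bounded symbol at all. Perfekt \cite{Pe} recently proved that it does, by means of a Fej\'er--Riesz inequality for the Hardy space $\mathcal H^1$ of Dirichlet series. Sun \cite{Su} then established Hardy's inequality
\[\sum_{n\ge2}\frac{|a_n|}{\sqrt n\log n}\le C\Big\|\sum_{n\ge1}a_nn^{-s}\Big\|_{\mathcal H^1}.\]
In one variable, both inequalities hold with the constant $\pi$. We show in Section~\ref{sec:symbol} that $M$ has no symbol of norm $\pi$, so that both fail with this constant for Dirichlet series, even when $a_1=0$.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$. Constants in estimates for $F_\lambda$ may depend on $\lambda$.

\section{The solution of $(\mathbf H+\lambda)f=\psi$}\label{sec:F}
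It is convenient to work with
\[\mu:=\sum_{n\ge2}\frac1n\,\delta_{\log n},\qquad Tf(x):=\int\frac{f(y)}{x+y}\,d\mu(y).\]
The map $f\mapsto(n^{-1/p}f(\log n))_{n\ge2}$ is an isometry of $L^p(\mu)$ onto $\ell^p$ which carries $T$ to $M_p$. For $p=2$, it takes $\iota(x):=1/x$ to the coefficient sequence of $\psi$. Note that $Tf(x)$ is defined for every $x\ge0$, and not only on the support of $\mu$. Since
\begin{equation}\label{gap}
\frac1n<\log n-\log(n-1),
\end{equation}
we have $\int\varphi\,d\mu\le\int_0^\infty\varphi\,dx$ for nonincreasing $\varphi\ge0$. The Cauchy--Schwarz inequality therefore gives, for $x>0$,
\begin{equation}\label{CS}
|xTf(x)|\lesssim\min(x,\sqrt x)\,\|f\|_{L^2(\mu)},\qquad
\left|\frac d{dx}\big(xTf(x)\big)\right|\lesssim\|f\|_{L^2(\mu)}.
\end{equation}

For $\lambda\in\C\setminus[-\pi,0]$, define
\[V_\lambda:=(T+\lambda)^{-1}\iota\in L^2(\mu),\qquad F_\lambda(x):=1-xTV_\lambda(x),\quad x\ge0.\]
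Both depend analytically on $\lambda$, and both are real when $\lambda$ is real. The equation for $V_\lambda$ says that
\begin{equation}\label{nodes}
F_\lambda(x)=\lambda xV_\lambda(x)\qquad\text{on the support of }\mu.
\end{equation}
By \eqref{CS}, we have, locally uniformly in $\lambda$,
\begin{equation}\label{apriori}
|F_\lambda(x)-1|\lesssim\min(x,\sqrt x),\qquad|F_\lambda'(x)|\lesssim1.
\end{equation}
If $\Real\lambda>0$, then $V_\lambda=\sum_{r\ge0}(\lambda+\pi)^{-r-1}(\pi-T)^r\iota$, because $\|\pi-T\|\le\pi<|\lambda+\pi|$. Since $S_j(x)=xT^j\iota(x)$, the present definition of $F_\lambda$ agrees with \eqref{series}.

\begin{lemma}\label{lem:heine}
For a finite set $I\subset\{2,3,\dots\}$, let
\[\Delta(I):=\prod_{n\in I}\frac1{2n\log n}\prod_{\substack{m,n\in I\\m<n}}\left(\frac{\log(n/m)}{\log(mn)}\right)^2.\]
Then, for $\lambda\notin[-\pi,0]$ and $x\ge0$,
\[F_\lambda(x)=\lim_{N\to\infty}
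\frac{\sum_{I\subset\{2,\dots,N\}}\lambda^{-|I|}\Delta(I)\prod_{n\in I}\frac{\log n-x}{\log n+x}}
{\sum_{I\subset\{2,\dots,N\}}\lambda^{-|I|}\Delta(I)}.\]
If $\lambda\ge\pi$, then $F_\lambda$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
Write $x_n=\log n$, and let $P_N$ be multiplication by the indicator function of $\{x_2,\dots,x_N\}$. Put
\[V^N:=(P_NTP_N+\lambda)^{-1}P_N\iota,\qquad F^N(x):=1-xTV^N(x).\]
The operators $P_NTP_N$ have spectra in $[0,\pi]$ and converge strongly to $T$. Hence $V^N\to V_\lambda$ in $L^2(\mu)$, and $F^N\to F_\lambda$ pointwise.

Let $M^N=(M_{mn})_{2\le m,n\le N}$. The formula for the determinant of a rank one perturbation gives $F^N(x)=\det(\lambda+\widetilde M^N)/\det(\lambda+M^N)$, where
\[\widetilde M^N_{mn}=\frac1{\sqrt{mn}}\left(\frac1{x_m+x_n}-\frac x{x_m(x+x_n)}\right)
=\frac{x_m-x}{x_m}\,M_{mn}\,\frac{x_n}{x_n+x}.\]
We expand both determinants in principal minors. By Cauchy's determinant formula, the principal minors of $M$ are the numbers $\Delta(I)$, and the first statement follows.

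For $V\in L^1(\mu)$ we have
\begin{equation}\label{algebra}
\int\frac{yV(y)}{x+y}\,d\mu(y)=\int V\,d\mu-xTV(x).
\end{equation}
Let $\lambda>\pi$. Since $P_NF^N=\lambda xV^N$, it follows from \eqref{algebra} that $F^N=\alpha+\lambda^{-1}TP_NF^N$ on $[0,\infty)$, where $\alpha$ is a real constant. Solving this equation on $\{x_2,\dots,x_N\}$ by a Neumann series, we see that $F^N$ is $\alpha$ times a positive function there. The equation then shows that $F^N$ is $\alpha$ times a positive decreasing function on $[0,\infty)$. As $F^N(0)=1$, we have $\alpha>0$. It remains to let $N\to\infty$, and then $\lambda\to\pi$ for the endpoint.
\end{proof}

\section{Asymptotics of $F_\lambda$}\label{sec:mellin}
Every $\lambda\notin[-\pi,0]$ can be written as $\lambda=\pi/\sin\pi z$ with $-1/2<\Real z\le1/2$ and $z\ne0$. The zeros of $1-(\lambda/\pi)\sin\pi s$ in the strip $-1/2\le\Real s\le3/2$ are then $z$ and $1-z$. They are simple unless $\lambda=\pi$. Moreover, $\Real\lambda>0$ if and only if $\Real z>0$, and $\lambda\in(0,\pi]$ if and only if $\Real z=1/2$.

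Let $r(y):=y+\gamma-1-\mu([0,y])$, where $\gamma$ is Euler's constant. Then $dr=dy-d\mu$ and $r(y)=O(e^{-y})$. For $\Real s>0$, define the improper integral
\begin{equation}\label{Bdef}
\begin{split}
B_\lambda(s)&:=\int_0^\infty F_\lambda(y)y^{s-1}\,dr(y)\\
&\phantom{:}=\frac{2^{-s}}s+\int_0^{1/2}(F_\lambda(y)-1)y^{s-1}\,dy+\int_{1/2}^\infty F_\lambda(y)y^{s-1}\,dr(y).
\end{split}
\end{equation}
Integration by parts and \eqref{apriori} show that the last integral is entire in $s$ and is $O(1+|s|)$ in vertical strips. Thus $B_\lambda$ extends to $\Real s>-1$, its only singularity being a simple pole at $0$ with residue $1$. Away from this pole it is jointly analytic in $\lambda$ and $s$. The same integration by parts gives the convergence asserted in \eqref{bdef}, and
\[b(k)=B_{\lambda(k)}(1/2+ik).\]
In particular, $b$ is real analytic.

\begin{lemma}\label{lem:asymp}
Let $\lambda=\pi/\sin\pi z$ be as above, $\lambda\ne\pi$, and put $c(s):=\pi^{-1}B_\lambda(s)\tan\pi s$ for $s=z$ and $s=1-z$. Then
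\begin{equation}\label{asymp}
F_\lambda(x)=c(z)x^{-z}+c(1-z)x^{z-1}+O(x^{-3/2}),\qquad x\to\infty,
\end{equation}
locally uniformly in $\lambda$. Also, $F_\pi(x)=O(x^{-1/2}\log x)$.
\end{lemma}

\begin{proof}
Let $-1<\Real s<-1/2$. Then $V_\lambda(y)y^s$ is $\mu$-integrable. By Fubini's theorem, the identity $\int_0^\infty x^s(x+y)^{-1}dx=-\pi y^s/\sin\pi s$, and \eqref{nodes}, we get
\[G(s):=\int_0^\infty(F_\lambda(x)-1)x^{s-1}\,dx=\frac\pi{\lambda\sin\pi s}\int F_\lambda(y)y^{s-1}\,d\mu(y).\]
In the same strip $2^{-s}/s=-\int_{1/2}^\infty y^{s-1}dy$, so \eqref{Bdef} reads $B_\lambda(s)=G(s)-\int F_\lambda(y)y^{s-1}d\mu(y)$. Hence
\[G(s)=\frac{B_\lambda(s)}{1-(\lambda/\pi)\sin\pi s}.\]
The function $G$ is analytic in the original strip. The last formula continues it meromorphically to $\Real s>-1$, with exponential decay in vertical strips. By Mellin inversion,
\[F_\lambda(x)-1=\frac1{2\pi i}\int_{\Real s=-3/4}G(s)x^{-s}\,ds.\]
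We move the line of integration to $\Real s=3/2$, where the denominator equals $1+(\lambda/\pi)\cosh(\pi\Imag s)\ne0$. The new integral is $O(x^{-3/2})$, locally uniformly in $\lambda$. The pole at $0$ contributes $-1$, which cancels the constant on the left. The poles at $z$ and $1-z$ contribute the two main terms of \eqref{asymp}. If $\lambda=\pi$, they merge into a pole of order at most two at $1/2$.
\end{proof}

\begin{corollary}\label{cor:eig}
If $\Real\lambda>0$, then $TF_\lambda=\lambda F_\lambda$, the integral being absolutely convergent. If $|\Real z|<1/2$ and $z\ne0$, then $c(z)\ne0$.
\end{corollary}

\begin{proof}
Suppose that $F_\lambda(x)=O(x^{-\delta})$ for some $\delta>0$, as is the case when $\Real\lambda>0$. By \eqref{nodes}, $V_\lambda\in L^1(\mu)$, and \eqref{algebra} shows that $TF_\lambda-\lambda F_\lambda$ is constant. Both terms tend to $0$ at infinity, so the constant is $0$.

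If $|\Real z|<1/2$ and $c(z)=0$, then $F_\lambda(x)=O(x^{\Real z-1})$. So $F_\lambda$ belongs to $L^2(\mu)$, is nonzero there by \eqref{nodes}, and satisfies $TF_\lambda=\lambda F_\lambda$. This is impossible because $\lambda\notin[0,\pi]$.
\end{proof}

\section{The diagonalization of $M$}\label{sec:diag}
Let $\rho$ be the spectral measure of $T$ for the vector $\iota$. It is a finite measure carried by $(0,\pi)$. The next lemma is an instance of the Lyapunov equation argument of \cite{PT}, where cyclicity is proved for every measure with $\int x^{-2}d\mu<\infty$.

\begin{lemma}\label{lem:cyclic}
There is a unitary operator $U\colon L^2(\mu)\to L^2(\rho)$ such that $U\iota=1$, $UTf(t)=tUf(t)$, and
\[Uf(t)=\frac1t\int fF_t\,d\mu\]
for finitely supported $f$.
\end{lemma}

\begin{proof}
Let $J$ be multiplication by $1/x$, a bounded operator on $L^2(\mu)$ with dense range. Comparing kernels, we see that $JT+TJ=\langle\,\cdot\,,\iota\rangle\iota$. We integrate the derivative of $e^{-\tau T}Je^{-\tau T}f$. Since $e^{-\tau T}\to0$ strongly as $\tau\to\infty$, we obtain
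\[Jf=\lim_{R\to\infty}\int_0^R\langle e^{-\tau T}f,\iota\rangle\,e^{-\tau T}\iota\,d\tau.\]
Hence $\iota$ is cyclic, and the spectral theorem provides $U$ with the first two properties. Applying $U$ to the last identity gives, for $\rho$-almost every $t$,
\[UJf(t)=\int_0^\infty\langle e^{-\tau T}f,\iota\rangle e^{-\tau t}\,d\tau=\int fV_t\,d\mu.\]
Now replace $f$ by $xf$ and use \eqref{nodes}.
\end{proof}

We will identify $\rho$ by testing on functions supported far out, where $\mu$ is close to Lebesgue measure. For a real continuous function $\xi$ with compact support in $(0,\infty)$, put
\[\xi_R(x):=R^{-1/2}\xi(x/R),\qquad\widehat\xi(k):=\int_0^\infty\xi(x)x^{-1/2-ik}\,dx.\]

\begin{lemma}\label{lem:scale}
For every continuous function $\varphi$ on $[0,\pi]$,
\begin{equation}\label{scale1}
\lim_{R\to\infty}\langle\varphi(T)\xi_R,\xi_R\rangle=\frac1\pi\int_0^\infty\varphi(\lambda(k))|\widehat\xi(k)|^2\,dk.
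\end{equation}
Moreover, uniformly for $k$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{scale2}
\int\xi_RF_{\lambda(k)}\,d\mu=2\Real\big(c(1/2+ik)\widehat\xi(k)R^{-ik}\big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Define $\mu_R$ by $\int\phi\,d\mu_R=R^{-1}\int\phi(x/R)\,d\mu(x)$. Then
\[\int\phi\,d\mu_R=\int_0^\infty\phi(y_R)w_R(y)\,dy,\]
where $y_R=R^{-1}\log n$ and $1/w_R(y)=n\log(n/(n-1))$ when $\log(n-1)<Ry\le\log n$. We have $y\le y_R\to y$ and $1\ge w_R(y)\to1$. By homogeneity,
\[\langle T^j\xi_R,\xi_R\rangle=\int\cdots\int\frac{\xi(x_0)\xi(x_j)}{(x_0+x_1)\cdots(x_{j-1}+x_j)}\,d\mu_R(x_0)\cdots d\mu_R(x_j).\]
Let $\mathbf C$ be the Carleman operator, with kernel $(x+y)^{-1}$ on $L^2(0,\infty)$. It is bounded, and $|\xi|$ is majorized by a multiple of the indicator function of an interval $(0,K]$. Dominated convergence therefore shows that the integral tends to $\langle\mathbf C^j\xi,\xi\rangle$. The Mellin transform turns $\mathbf C$ into multiplication by $\lambda(k)$, and $|\widehat\xi|$ is even. This proves \eqref{scale1} for polynomials, and the general case follows by uniform approximation.

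Similarly,
\[R^{ik}\int\xi_R(x)x^{-1/2-ik}\,d\mu(x)=\int\xi(y)y^{-1/2-ik}\,d\mu_R(y)\to\widehat\xi(k)\]
locally uniformly in $k$, while $\int|\xi_R|x^{-3/2}d\mu=O(1/R)$. Since $c(1/2-ik)=\overline{c(1/2+ik)}$, \eqref{scale2} follows from Lemma~\ref{lem:asymp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be the locally finite measure on $(0,\infty)$ which corresponds to $t^{-2}d\rho(t)$ under $t=\lambda(k)$. By Lemma~\ref{lem:cyclic}, $\mathcal U$ is unitary from $\ell^2$ onto $L^2(\nu)$ and turns $M$ into multiplication by $\lambda(k)$.

Let $\varphi$ be continuous with compact support in $(0,\pi)$. By \eqref{scale2},
\[\langle\varphi(T)\xi_R,\xi_R\rangle=\int\varphi(\lambda(k))\Big(2\Real\big(c(1/2+ik)\widehat\xi(k)R^{-ik}\big)\Big)^2d\nu(k)+o(1).\]
We average over $L\le\log R\le2L$ and let $L\to\infty$. The terms containing $R^{\pm2ik}$ disappear, and \eqref{scale1} yields
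\[2\int\varphi(\lambda(k))|\widehat\xi(k)|^2|c(1/2+ik)|^2\,d\nu(k)=\frac1\pi\int_0^\infty\varphi(\lambda(k))|\widehat\xi(k)|^2\,dk.\]
If $\xi\ge0$ is nontrivial and supported sufficiently close to $1$, then $\widehat\xi$ has no zeros on a given compact set. It follows that
\[2\pi|c(1/2+ik)|^2\,d\nu(k)=dk.\]
If the smooth function $c(1/2+ik)$ vanished at some $k_0>0$, this would give $d\nu\gtrsim|k-k_0|^{-2}dk$ near $k_0$, contradicting local finiteness. Since $|c(1/2+ik)|=\pi^{-1}|b(k)|\coth\pi k$, we conclude that $b(k)\ne0$ for $k>0$ and that $\nu$ is the measure in the theorem.

Finally, put $\phi(x)=F_\pi(x)x^{-1/2}$. Then
\[b(0)=\sum_{n\ge2}\left(\int_{\log(n-1)}^{\log n}\phi(x)\,dx-\frac{\phi(\log n)}n\right).\]
By Lemma~\ref{lem:heine} and \eqref{gap}, all terms are nonnegative and the first is positive.
\end{proof}

\section{Latent vectors and the spectrum of $M_p$}\label{sec:lp}
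\begin{proof}[Proof of Theorem~\ref{thm:latent}\,(a)]
If $\Real\lambda>0$, then $(u_n(\lambda))$ is a solution by Corollary~\ref{cor:eig}, and it is nonzero by \eqref{nodes}.

Conversely, let $a$ be a nonzero solution for some $\lambda\in\C$. By Abel's test, $\sum a_n/(\sqrt n\log n)$ converges. Let $d(y)$ be the sum of its terms with $\log n>y$, so that $d$ is bounded and tends to $0$. Summation by parts shows that
\[\Theta(x):=\sum_{n\ge2}\frac{a_n}{\sqrt n\,(x+\log n)}\]
is meromorphic in $\C$, and that
\[\Theta(x)=\int_0^\infty\frac{x\,d(y)}{(x+y)^2}\,dy,\qquad\Real x>0.\]
So $\Theta$ is bounded in the right half-plane and tends to $0$ as $x\to+\infty$. Our assumption is that $\Theta(\log m)=\lambda\sqrt m\,a_m$ for $m\ge2$.

If $\lambda=0$, then $\Theta\equiv0$, because the points $\log m$ violate the Blaschke condition. Taking residues gives $a=0$. Hence $\lambda\ne0$. Put $f=\Theta/\lambda$ and $V(y)=f(y)/(\lambda y)$. Then $f(\log n)=\sqrt n\,a_n$, and $V$ is a nonzero element of $L^2(\mu)$. By partial fractions,
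\begin{equation}\label{back}
xTV(x)=f(0)-f(x),\qquad\text{whence}\qquad(T+\lambda)V=f(0)\iota.
\end{equation}

Suppose that $\lambda\in[-\pi,0)$, say $-\lambda=\lambda(k_0)$ with $k_0\ge0$. Since $T$ has no eigenvalues, $f(0)\ne0$. Then \eqref{back} shows that $(t+\lambda)^{-1}\in L^2(\rho)$, that is,
\[\int_0^\infty\frac{\lambda(k)^2\tanh^2\pi k}{(\lambda(k)-\lambda(k_0))^2|b(k)|^2}\,dk<\infty.\]
But the integrand is $\gtrsim|k-k_0|^{-2}$ near $k_0$, also when $k_0=0$.

Thus $\lambda\notin[-\pi,0]$, and \eqref{back} gives $V=f(0)V_\lambda$ and $f=f(0)F_\lambda$. In particular, $F_\lambda$ tends to $0$ at infinity. By \eqref{asymp} and Corollary~\ref{cor:eig}, this rules out $\Real z\le0$. Hence $\Real\lambda>0$ and $a_n=f(0)u_n(\lambda)$.
\end{proof}

For part (b) we use the following theorem of Krein \cite{Kr}. If $W$ is the operator on $L^p(0,\infty)$ with kernel $w(u-v)$, where $w\in L^1(\mathbb R)$, then $W-\lambda$ is Fredholm for every $\lambda\ne0$ which is not a value of the Fourier transform of $w$.

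\begin{proof}[Proof of Theorem~\ref{thm:latent}\,(b)]
By (a), $\lambda$ is an eigenvalue of $T$ on $L^p(\mu)$ if and only if $\Real\lambda>0$ and $F_\lambda\in L^p(\mu)$, and the eigenspace is then spanned by $F_\lambda$. If $0<\Real z<1/2$, then $c(z)\ne0$, so $F_\lambda\in L^p(\mu)$ exactly when $\Real z>1/p$. If $\Real z=1/2$, then $F_\lambda\in L^p(\mu)$ for $p>2$ by Lemma~\ref{lem:asymp}. This fails for $p<2$, since $F_\lambda$ is bounded and does not belong to $L^2(\mu)$. So the point spectrum is $\Omega_p$ for $p>2$ and is empty for $p<2$. Since $M_p^*=M_q$ and $\Omega_p=\Omega_q$, all assertions will follow once we show that $T-\lambda$ is invertible for $\lambda\notin\overline{\Omega_p}$.

Divide $[1,\infty)$ into consecutive intervals $I_2,I_3,\dots$ with $|I_n|=1/n$, and put $\tau(x)=\log n$ on $I_n$. Then $0\le x-\tau(x)\le1$. The operator on $L^p(1,\infty)$ with kernel $(\tau(x)+\tau(y))^{-1}$ is the direct sum of a copy of $T$, acting on step functions, and a zero operator. Its kernel differs from $(x+y)^{-1}$ by a kernel $K(x,y)=O(1/(xy))$. The latter defines a compact operator, because $\int(\int|K|^qdy)^{p/q}dx<\infty$.

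Under the isometry $f\mapsto e^{u/p}f(e^u)$, the kernel $(x+y)^{-1}$ becomes $w(u-v)$ with $w(u)=e^{u/p}/(1+e^u)$. The Fourier transform of $w$ takes the values $\pi/\sin\pi(1/p+it)$, $t\in\mathbb R$. These values and $0$ lie in $\overline{\Omega_p}$, so $T-\lambda$ is Fredholm off $\overline{\Omega_p}$.

The map $\lambda\mapsto\pi/\lambda$ takes $\Omega_p$ onto the convex region bounded by one branch of a hyperbola. Hence the complement of $\overline{\Omega_p}$ is connected. It is also unbounded, so the index of $T-\lambda$ is $0$ there. As it contains no eigenvalues, $T-\lambda$ is invertible.
\end{proof}

\section{Failure of the commutator method}\label{sec:band}
A matrix $D=(D_{mn})_{m,n\ge2}$ is a band matrix if there is a $d$ such that $D_{mn}=0$ for $|m-n|>d$. We do not assume that $D$ is bounded. The entries of $DM$ and $MD$ are finite sums.

\begin{theorem}
A band matrix $D$ with $DM=MD$ is a multiple of the identity.
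\end{theorem}

\begin{proof}
Define rational functions $r_m(y):=\sqrt m\sum_jD_{mj}j^{-1/2}(y+\log j)^{-1}$. The assumption means that
\begin{equation}\label{commute}
r_m(\log n)=\sqrt n\sum_j\frac{D_{jn}}{\sqrt j\,(\log m+\log j)}.
\end{equation}
For fixed $n$, the right-hand side is a rational function of $\log m$ of degree at most $2d+1$. So the $4d+4$ sequences
\[\big((\log m)^i\big)_{m\ge2},\qquad\big((\log m)^ir_m(y)\big)_{m\ge2},\qquad0\le i\le2d+1,\]
are linearly dependent whenever $y=\log n$. Their maximal minors are rational functions of $y$ with infinitely many zeros, and so vanish identically. The sequences are therefore dependent over $\C(y)$. This gives polynomials $P$ and $Q$ in two variables, not both zero, with
\[Q(\log m,y)\,r_m(y)=P(\log m,y),\qquad m\ge2.\]
Clearly $Q\ne0$. If $D_{mj}\ne0$, then $r_m$ has a pole at $-\log j$, so $Q(\log m,-\log j)=0$.

Write $Q(x,-x-v)=v^l(Q_0(x)+vQ_1(x,v))$ with $Q_0\ne0$. If $D_{mj}\ne0$ and $j\ne m$, we may take $x=\log m$ and $v=\log(j/m)=O(1/m)$ to get $Q_0(\log m)=O(m^{-1/2})$. This is impossible for large $m$. Hence $D$ has only finitely many nonzero entries off the diagonal. For large $m$ and $n$, the assumption now says that $D_{mm}=D_{nn}$. After subtracting a multiple of the identity, we may assume that $D$ has finitely many nonzero entries. Then \eqref{commute} gives $r_m(\log n)=0$ for all large $n$. So every $r_m$ vanishes, and $D=0$.
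\end{proof}

\section{Symbols of norm $\pi$}\label{sec:symbol}
In this section $p$ denotes a prime. We identify $\T^\infty$ with the group of completely multiplicative functions $\chi\colon\mathbb N\to\T$, with Haar measure $d\chi$. The Bohr lift of $f(s)=\sum a_nn^{-s}$ is $\B f(\chi)=\sum a_n\chi(n)$, and $\|f\|_{\mathcal H^1}=\|\B f\|_1$. A function $\Psi\in L^\infty(\T^\infty)$ is a \emph{symbol} of $M$ if
\[\int_{\T^\infty}\chi(mn)\overline{\Psi(\chi)}\,d\chi=\frac1{\sqrt{mn}\log(mn)},\qquad m,n\ge2.\]
Symbols exist by \cite{Pe}, and each satisfies $\|\Psi\|_\infty\ge\|M\|=\pi$. In one variable, Nehari's theorem provides a symbol whose norm equals that of the matrix. On $\T^\infty$ this is false for general forms \cite{OS}, and we show that it is false for $M$ itself.

\begin{theorem}\label{thm:symbol}
There is a constant $\kappa>\pi$ such that every symbol of $M$ satisfies $\|\Psi\|_\infty\ge\kappa$. Consequently, there is a Dirichlet polynomial $f(s)=\sum_{n\ge2}a_nn^{-s}$ with
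\[\left|\int_{1/2}^\infty f(w)\,dw\right|=\left|\sum_{n\ge2}\frac{a_n}{\sqrt n\log n}\right|>\pi\|f\|_{\mathcal H^1}.\]
\end{theorem}

The second statement follows from the first by the Hahn--Banach theorem. The first is an immediate consequence of Lemmas~\ref{lem:transfer} and~\ref{lem:gauss} below.

Let $Z=(Z_1,Z_2,\dots)$ be independent, rotation invariant complex Gaussian variables with $\E|Z_k|^2=k$. For a holomorphic polynomial $h$ in finitely many variables, set
\[\Lambda h:=\int_{-1}^1h(t,t^2,t^3,\dots)\,dt.\]
This Gaussian model is familiar from the study of random multiplicative functions; see \cite{SZ}. The change of measure in the next proof is also used in \cite{Ha,Pe}.

\begin{lemma}\label{lem:transfer}
If $\Psi$ is a symbol of $M$, then $|\Lambda h|\le\|\Psi\|_\infty\E|h(Z)|$ for every polynomial $h$.
\end{lemma}

\begin{proof}
Let
\[P_k(y):=\sum_{j=1}^k(-1)^{k-j}\binom kj\frac{y^j}{(j-1)!}=(-1)^{k-1}yL_{k-1}^{(1)}(y).\]
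The orthogonality relations of the Laguerre polynomials $L^{(1)}_k$ give
\begin{equation}\label{laguerre}
\int_0^\infty P_k(y)P_l(y)e^{-y}\,\frac{dy}y=k\delta_{kl}.
\end{equation}
For $0<\eps<1$, define
\begin{align*}
Y_k(s)&:=(-1)^k+\sum_pP_k(2\eps\log p)p^{-1/2-\eps-s},\\
f_\eps(s)&:=2\eps\,\zeta(s+1/2+\eps)^2\,h(Y_1(s),Y_2(s),\dots)=\sum_{n\ge1}a_nn^{-s}.
\end{align*}
Differentiating $\log\zeta$, we see that for $j\ge1$
\begin{equation}\label{primes}
\delta^j\sum_p(\log p)^jp^{-1-\delta}\to(j-1)!\qquad\text{as }\delta\to0^+,
\end{equation}
and that the left-hand side is bounded for $\delta>0$. So $Y_k(1/2+\eps\sigma)$ is bounded uniformly in $\eps$ and $\sigma\ge0$. As $\eps\to0$, it tends to $t^k$, where $t=(1-\sigma)/(1+\sigma)$. By dominated convergence,
\[\int_{1/2}^{3/2}f_\eps(w)\,dw\to\int_0^\infty h(t,t^2,\dots)\frac{2\,d\sigma}{(1+\sigma)^2}=\Lambda h.\]

Since $|P_k(2\eps\log p)|\lesssim p^{\eps/2}$, we have $|a_n|\lesssim\eps\,d_l(n)n^{-1/2-\eps/2}$ uniformly in $\eps$, where $d_l$ is the $l$-fold divisor function and $l=2+\deg h$. It follows that $\B f_\eps\in L^2$ and that
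\[\sum_{n\ge2}\frac{a_n}{\sqrt n\log n}=\int_{1/2}^{3/2}f_\eps(w)\,dw+O(\eps).\]
The left-hand side differs from $\langle\B f_\eps,\Psi\rangle$ only in the terms where $n$ is $1$ or a prime. As $|a_1|^2+\sum_p|a_p|^2\to0$, the Cauchy--Schwarz and Bessel inequalities give $\langle\B f_\eps,\Psi\rangle\to\Lambda h$.

It remains to show that $\|\B f_\eps\|_1\to\E|h(Z)|$. By the Euler product,
\[\|\B f_\eps\|_1=2\eps\zeta(1+2\eps)\,\E_\eps|h(\B Y_1,\B Y_2,\dots)|,\]
where under $\E_\eps$ the $\chi(p)$ are independent and distributed according to the Poisson kernels at the points $r_p=p^{-1/2-\eps}$. Thus
\[\E_\eps\chi(p)=r_p,\qquad\E_\eps(\chi(p)-r_p)^2=0,\qquad\E_\eps|\chi(p)-r_p|^2=1-r_p^2.\]
The mean of $\B Y_k$ is $Y_k(1/2+\eps)$, which tends to $0$. The covariance of $\B Y_k$ and $\B Y_l$ is
\[\sum_pP_k(2\eps\log p)P_l(2\eps\log p)p^{-1-2\eps}(1-r_p^2),\]
which tends to $k\delta_{kl}$ by \eqref{primes} and \eqref{laguerre}. Since $P_k(0)=0$, the coefficient of $\chi(p)$ in $\B Y_k$ is $O(\eps)$, uniformly in $p$. Lindeberg's theorem shows that the $\B Y_k$ converge jointly in distribution to the $Z_k$. All their moments remain bounded by Hoeffding's inequality, so the expectations of $|h|$ converge. Finally, $2\eps\zeta(1+2\eps)\to1$.
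\end{proof}

\begin{lemma}\label{lem:gauss}
There is a polynomial $h$ with $|\Lambda h|>\pi\E|h(Z)|$.
\end{lemma}

\begin{proof}
Suppose not. By the Hahn--Banach theorem there is a random variable $\Phi$ with $|\Phi|\le1$ and
\begin{equation}\label{Phi}
\Lambda h=\pi\E[h(Z)\Phi]\qquad\text{for all polynomials }h.
\end{equation}
We first show that $\Phi=\overline g/g$ for an explicit holomorphic $g$, as in the formula of Adamjan, Arov, and Krein \cite{AAK} for an optimal symbol. The zeros of $g$ will then give a contradiction.

\emph{Step 1: identification of $\Phi$.} For $-1<t<1$, put $e_t:=\exp(\sum_{k\ge1}Z_kt^k/k)$. The exponent is Gaussian with variance $-\log(1-t^2)$. Hence
\[\|e_t\|_r=(1-t^2)^{-r/4}\quad(1\le r<\infty),\qquad\E[e_t\overline{e_u}]=\frac1{1-tu}.\]
Truncating the sum and the exponential series gives polynomials which converge to $e_t$ in every $L^r$. Their values at $(v,v^2,\dots)$ converge to $(1-tv)^{-1}$ uniformly for $|v|\le1$. So \eqref{Phi} gives
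\[\pi\E[e_te_u\Phi]=\int_{-1}^1\frac{dv}{(1-tv)(1-uv)}.\]
For $\delta\ge0$, let
\[\omega_\delta(t):=(1-t^2)^{\delta-1/2},\qquad g_\delta:=\int_{-1}^1\omega_\delta(t)e_t\,dt,\qquad g:=g_0.\]
The integral converges absolutely in $L^2$ for $\delta>0$ and in $L^1$ for $\delta=0$, and $g_\delta\to g$ in $L^1$. If $S$ is the operator with kernel $(1-tu)^{-1}$ on $L^2(-1,1)$, then for $\delta>0$
\[\E|\Phi g_\delta-\overline{g_\delta}|^2\le2\E|g_\delta|^2-2\Real\E[g_\delta^2\Phi]=\frac2\pi\langle S(\pi-S)\omega_\delta,\omega_\delta\rangle.\]
The unitary map $\omega\mapsto\omega(\tanh x)\sech x$ takes $\omega_\delta$ to $\sech^{2\delta}x$. It takes $S$ to convolution with $\sech x$, which has Fourier multiplier $\pi\sech(\pi\xi/2)$. The multiplier of $S(\pi-S)$ is therefore $O(\xi^2)$, and
\[\E|\Phi g_\delta-\overline{g_\delta}|^2\lesssim\int_{\mathbb R}|(\sech^{2\delta}x)'|^2\,dx\le4\delta^2\int_{\mathbb R}\sech^{4\delta}x\,dx=O(\delta).\]
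We conclude that $\Phi g=\overline g$ almost surely.

Almost surely, $W(t):=\omega_0(t)\exp(\sum_{k\ge7}Z_kt^k/k)$ is integrable. For fixed $Z_7,Z_8,\dots$ with this property, $g$ is an entire function of exponential type in $(Z_1,\dots,Z_6)$. It is not identically zero, by uniqueness for the Laplace transform in $Z_1$. Hence $g\ne0$ and $\Phi=\overline g/g$ almost surely.

\emph{Step 2: integration by parts.} Write $\partial_k=\partial/\partial Z_k$, and set
\[Q:=(Z_1-Z_3)^2-(Z_2-2Z_4+Z_6),\qquad D:=\partial_1-3\partial_3,\qquad D':=2\partial_2-8\partial_4+6\partial_6.\]
Then $Q(t,t^2,\dots)=0$. Also $De_t=(t-t^3)e_t$ and $D'e_t=(t-t^3)^2e_t$, so that $g$ satisfies the heat equation
\begin{equation}\label{heat}
D^2g=D'g.
\end{equation}
The integral $Dg=\int_{-1}^1t\sqrt{1-t^2}\,e_t\,dt$ converges absolutely in $L^4$, so $Dg$ is an $L^4$ limit of polynomials. Since $\Lambda$ annihilates all polynomial multiples of $Q$, \eqref{Phi} implies that $\E[Q(Dg)^2\Phi]=0$.

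For $\eta>0$, let $\phi_\eta(w):=\overline w^2/(|w|^2+\eta)$. Then $|\phi_\eta|\le1$ and $\phi_\eta(g)\to\Phi$ almost surely, so
\begin{equation}\label{zero}
\lim_{\eta\to0}\E[Q(Dg)^2\phi_\eta(g)]=0.
\end{equation}
Gaussian integration by parts says that $\E[Z_kG]=k\E[\overline\partial_kG]$ for smooth $G$ whose derivatives grow at most exponentially. Hence $\E[QG]=\E[(\overline D^2-\overline{D'})G]$. We apply this, with $Z_7,Z_8,\dots$ fixed, to $G=(Dg)^2\phi_\eta(g)$. The terms containing $\partial\phi_\eta/\partial\overline w$ cancel by \eqref{heat}, and
\[\frac{\partial^2\phi_\eta}{\partial\overline w^2}=\frac{2\eta^2}{(|w|^2+\eta)^3}.\]
After integrating over the remaining variables, we obtain
\begin{equation}\label{positive}
\E[Q(Dg)^2\phi_\eta(g)]=\E\left[|Dg|^4\frac{2\eta^2}{(|g|^2+\eta)^3}\right].
\end{equation}

\emph{Step 3: the zeros of $g$.} Fix $Z_7,Z_8,\dots$ so that $W$ is integrable. We claim that there is a point of $\C^6$ where $g=0$ and $Dg\ne0$. Start from a point where $g\ne0$, and move from it in the directions $D$ and $D'$. On the resulting affine plane, $g$ has the form
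\[G(\alpha,\beta)=\int_{-1}^1\exp\big(\alpha(t-t^3)+\beta(t-t^3)^2\big)W_0(t)\,dt,\]
where $W_0\in L^1$ and $G(0,0)\ne0$. The function $G(\cdot,0)$ has exponential type. By the Riemann--Lebesgue lemma, applied on the intervals where $t-t^3$ is monotone, it tends to $0$ in both directions along the imaginary axis. So it is not of the form $Ce^{c\alpha}$, and by Hadamard's theorem it has a zero $\alpha_0$, of order $m\ge1$ say. Since $\partial_\beta G=\partial_\alpha^2G$, Taylor's formula gives
\[\lim_{\tau\to0}\tau^{-m}G(\alpha_0+\tau\alpha,-\tau^2/2)=\partial_\alpha^mG(\alpha_0,0)\sum_{i+2j=m}\frac{\alpha^i(-1/2)^j}{i!\,j!},\]
locally uniformly in $\alpha$. The sum is a multiple of the $m$th Hermite polynomial, whose zeros are simple. By Hurwitz's theorem, $G(\cdot,-\tau^2/2)$ has a simple zero for small $\tau\ne0$. This proves the claim.

Near such a point, $g$ is one of a system of holomorphic coordinates on $\C^6$, and both $|Dg|$ and the Gaussian density are bounded below. The functions $2\eta^2(|w|^2+\eta)^{-3}$ have integral $\pi$ over $\C$ and concentrate at $0$. Hence, almost surely, the conditional expectation of the integrand on the right of \eqref{positive}, given $Z_7,Z_8,\dots$, has a positive lower limit as $\eta\to0$. By Fatou's lemma, so has the expectation itself. This contradicts \eqref{zero}.
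\end{proof}

The proof gives no numerical value for $\kappa-\pi$, and it leaves the following problem open.

\begin{question}
What is the least norm of a symbol of $M$? Does it equal the supremum of $|\Lambda h|/\E|h(Z)|$ over all nonzero polynomials $h$?
\end{question}

\end{document}
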